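\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ddt}{\frac{\ud}{\ud t}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
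\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A short proof of well-posedness for the frame hydrodynamics of biaxial nematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Wang and Xu showed that the frame hydrodynamics of biaxial nematics is locally well-posed in $\R^2$ and $\R^3$, obeys a blow-up criterion of Beale--Kato--Majda type, and has global weak solutions in $\R^2$ with finitely many singular times. We derive all three results from the energy law and one further estimate, an analogue of the enstrophy inequality for the Navier--Stokes equations.
\end{abstract}

\section{Introduction}

In a uniaxial nematic liquid crystal the molecules share one preferred axis, and the local order is recorded by a unit vector. A biaxial nematic has no axis of continuous rotational symmetry, and its order parameter is an orthonormal frame $\Fp\in SO(3)$. In both cases the flow is governed by the Navier--Stokes equations coupled to an equation for the order parameter.

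The uniaxial model is the Ericksen--Leslie system. Its local smooth solutions were constructed by energy methods in \cite{WZZ,WW}, and strong solutions by maximal regularity in \cite{HP,HLW}. For velocity in $H^1$ and director in $H^2$, strong solutions were obtained by Ginzburg--Landau approximation in \cite{HLX,FHM}, and \cite{HLX} also gives several blow-up criteria. In two dimensions, Struwe's method \cite{Struwe} yields global weak solutions \cite{LLW,Hong,HX,HuLW,WW}.

For biaxial nematics, a simplified flow was analysed in \cite{LLiW}. The full model, in the form derived in \cite{LX}, was treated by Li, Wang and Xu \cite{LWX}. Their theorems are the starting point of later work on uniqueness of weak solutions \cite{LWX2} and on global solutions with small data \cite{FLZ}. The proofs in \cite{LWX} use $H^{2s}$ estimates for a mollified system, a separate estimate for uniqueness, and a second, sharper set of $H^{2s}$ estimates for the blow-up criterion. The weak solutions require in addition a localized energy law, pressure bounds, and estimates at every order.

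Our purpose is to give a simpler proof of both theorems of \cite{LWX}. Put $u=(\nabla\Fp,\vv)$. The argument has three ingredients.

The first is a single linear estimate, Lemma \ref{key}. For the nonlinear system it gives
\begin{align}\label{enstrophy}
\ddt\CE+c\|\nabla^2u\|_{L^2}^2\le C\int|\nabla u|^3,\qquad \CE\sim\|\nabla u\|_{L^2}^2,
\end{align}
exactly as for the Navier--Stokes equations. The blow-up criterion follows in a few lines, without a logarithmic Sobolev inequality.

Secondly, the same lemma with frozen coefficients gives existence and uniqueness for $u\in H^1$ by contraction. Regularity in every $H^m$ then follows from translation invariance and the inverse function theorem, with no further estimate.

Thirdly, in the plane, weak convergence without loss of energy is strong convergence. This gives both a uniform existence time for approximate data and the energy drop at a singular time. We therefore never localize the basic energy law or estimate the pressure.

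Several of these devices are borrowed. The cancellation between the stress and the frame equation, and the splitting into directions tangent and normal to $SO(3)$, are central in \cite{LWX}. Higher-order energies modelled on the elastic energy appear in \cite{WW,LWX}, and frozen coefficients in \cite{HP,HLW}. Solving an unconstrained system and then recovering the constraint goes back to \cite{ES,Ham}. Deducing regularity from invariance is an idea of Ebin and Marsden \cite{EM}; see \cite{Ang} for parabolic equations. The passage from weak to strong convergence is the classical reason why Leray's solutions \cite{Leray} attain their data strongly, and the scheme of restarting at singular times is Struwe's. We assume no theorem from these papers. We use only Sobolev, interpolation and Calder\'on--Zygmund inequalities, the $L^2$ theory of the heat equation, and textbook functional analysis.

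We regard $\Fp=(\nn_1,\nn_2,\nn_3)$ as a matrix with columns $\nn_\alpha$. A dot denotes the Euclidean product of tensors, repeated indices are summed, and $\|\cdot\|$ is the norm of $L^2(\R^d)$. The matrices
\begin{align*}
V_1=(0,\nn_3,-\nn_2),\quad V_2=(-\nn_3,0,\nn_1),\quad V_3=(\nn_2,-\nn_1,0)
\end{align*}
have the form $V_k=\Fp J_k$ with $J_k$ constant and antisymmetric. For $\Fp\in SO(3)$, the maps
\begin{align*}
\Pi X=\tfrac12(V_k\cdot X)V_k,\qquad \Pi^\perp X=\tfrac12\Fp(\Fp^TX+X^T\Fp)
\end{align*}
are the orthogonal projections onto the tangent and normal spaces at $\Fp$. We define them by the same formulas for every $\Fp\in\R^{3\times3}$. The symbol $*$ stands for a multilinear expression whose coefficients are polynomials in $\Fp$. Constants $c,C>0$ depend only on the material coefficients unless stated otherwise.

\subsection{Frame hydrodynamics}

The elastic energy is $\CF_{Bi}=\int f_{Bi}(\Fp,\nabla\Fp)$, with
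\begin{align*}
f_{Bi}=\frac12\sum_{\alpha=1}^3K_\alpha(\nabla\cdot\nn_\alpha)^2+\frac12\sum_{\alpha,\beta=1}^3K_{\beta\alpha}(\nn_\beta\cdot\nabla\times\nn_\alpha)^2,\qquad K_\alpha\ge0,\quad K_{\beta\alpha}>0.
\end{align*}
The nine $K_{\beta\alpha}$ are the constants $K_4,\dots,K_{12}$ of \cite{LWX}, where all twelve are taken positive (see the choice of $\gamma_i$ in Section 2 there). We omit the three surface terms, which are divergences and do not affect the equations. Write
\begin{align*}
\ell_k=\mathscr{L}_k\CF_{Bi}=V_k\cdot\frac{\delta\CF_{Bi}}{\delta\Fp},\qquad k=1,2,3.
\end{align*}
With $\nn_\alpha\nn_\beta=\frac12(\nn_\alpha\otimes\nn_\beta+\nn_\beta\otimes\nn_\alpha)$ and $\nn_\alpha\wedge\nn_\beta=\nn_\alpha\otimes\nn_\beta-\nn_\beta\otimes\nn_\alpha$, let
\begin{gather*}
\sss_1=\nn_1\nn_1-\tfrac13I,\quad \sss_2=\nn_2\nn_2-\nn_3\nn_3,\quad \sss_3=\nn_1\nn_2,\quad \sss_4=\nn_1\nn_3,\quad \sss_5=\nn_2\nn_3,\\
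\aaa_1=\nn_1\wedge\nn_2,\quad\aaa_2=\nn_3\wedge\nn_1,\quad\aaa_3=\nn_2\wedge\nn_3,\qquad
\bb_k=\tfrac12\aaa_{4-k}+\tfrac{\eta_k}{\chi_k}\sss_{6-k}.
\end{gather*}
The viscosities satisfy
\begin{gather*}
\eta>0,\quad\chi_1,\chi_2,\chi_3>0,\quad\beta_1,\dots,\beta_5\ge0,\\
\beta_0^2\le\beta_1\beta_2,\quad \eta_1^2\le\beta_5\chi_1,\quad\eta_2^2\le\beta_4\chi_2,\quad\eta_3^2\le\beta_3\chi_3.
\end{gather*}
These conditions make the following operator on $3\times3$ matrices nonnegative:
\begin{align*}
\sM=\beta_1\sss_1\otimes\sss_1+\beta_0(\sss_1\otimes\sss_2+\sss_2\otimes\sss_1)+\beta_2\sss_2\otimes\sss_2
+\sum_{k=1}^3\Big(\beta_{6-k}-\frac{\eta_k^2}{\chi_k}\Big)\sss_{6-k}\otimes\sss_{6-k}.
\end{align*}
Let $(\nabla\vv)_{ij}=\partial_jv_i$, $(\nabla\cdot\sigma)_i=\partial_j\sigma_{ij}$ and $\dot f=\partial_tf+\vv\cdot\nabla f$. The frame system is
\begin{align}
\dot\Fp&=\omega_kV_k,\qquad \omega_k=\bb_k\cdot\nabla\vv-\ell_k/\chi_k,\label{frame}\\
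\dot\vv+\nabla p&=\eta\Delta\vv+\nabla\cdot\sigma+\mathfrak F,\qquad\nabla\cdot\vv=0,\label{fluid}
\end{align}
with no summation in the definitions of $\bb_k$ and $\omega_k$, and with
\begin{align*}
\sigma=\sM\nabla\vv+\ell_k\bb_k,\qquad \mathfrak F_i=\tfrac12(V_k\cdot\partial_i\Fp)\ell_k.
\end{align*}
This is the system of \cite{LWX}, after the angular velocities $\dot\nn_2\cdot\nn_3=\omega_1$, $\dot\nn_3\cdot\nn_1=\omega_2$, $\dot\nn_1\cdot\nn_2=\omega_3$ have been substituted into the stress. Equation \eqref{frame} transports $\Fp\Fp^T$, and solutions are always understood to satisfy $\Fp\in SO(3)$.

For $d=2$ all fields are independent of $x_3$. One may keep three velocity components, or set $v_3=0$ and discard the third component of the momentum equation. Our proofs apply to both conventions. We write $L^2_\sigma$ for the corresponding space of divergence-free fields and $\mathbb P$ for the orthogonal projection onto it.

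\subsection{Main results}

The first theorem contains \cite[Theorem 1.1]{LWX} as the case $m=2s\ge4$.

\begin{theorem}\label{thm-local}
Let $d=2$ or $3$, and let $m\ge1$ be an integer. Suppose that $\Fp^{(0)}:\R^d\to SO(3)$, $(\nabla\Fp^{(0)},\vv^{(0)})\in H^m$ and $\nabla\cdot\vv^{(0)}=0$. Then for some $T>0$ the system \eqref{frame}--\eqref{fluid} has a unique solution with these data such that
\begin{align*}
(\nabla\Fp,\vv)\in C([0,T];H^m)\cap L^2(0,T;H^{m+1}).
\end{align*}
If $m\ge2$, it is also unique among solutions with $(\nabla\Fp,\vv)\in C([0,T];H^m)$. If its maximal existence time $T^*$ is finite, then for every $t_0\in[0,T^*)$
\begin{align}\label{BKM}
\int_{t_0}^{T^*}\big(\|\nabla\times\vv\|_{L^\infty}+\|\nabla\Fp\|_{L^\infty}^2\big)\ud t=\infty.
\end{align}
\end{theorem}

For a constant $\Fp^*\in SO(3)$, let $H^1_{\Fp^*}$ be the set of maps $\Fp:\R^2\to SO(3)$ with $\Fp-\Fp^*\in H^1$. A \emph{global weak solution} is a pair with the following properties:
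\begin{itemize}
\item $(\Fp-\Fp^*,\vv)$ is weakly continuous from $[0,\infty)$ to $H^1\times L^2_\sigma$;
\item $(\nabla\Fp,\vv)\in L^\infty(0,\infty;L^2)$ and $\nabla\vv,\ell_k\in L^2(\R^2\times(0,\infty))$;
\item \eqref{frame}--\eqref{fluid} hold in distributions, the momentum equation being tested with divergence-free fields.
\end{itemize}
A point $(x,T)$ is \emph{regular} if, for some $r>0$, each spatial derivative of $(\Fp,\vv)$ of any order $\ge0$ is bounded on $B_r(x)\times(T-r^2,T)$. Otherwise it is \emph{singular}. The second theorem is \cite[Theorem 1.2]{LWX}.

\begin{theorem}\label{thm-global}
Let $\Fp^{(0)}\in H^1_{\Fp^*}$ and $\vv^{(0)}\in L^2(\R^2,\R^2)$ with $\nabla\cdot\vv^{(0)}=0$. These data have a global weak solution that is smooth for $t>0$ except at finitely many times $T_1<\dots<T_L$. There is $\ve_0>0$, depending only on the material coefficients, such that for each $l$
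\begin{align}\label{conc-sup}
\limsup_{t\nearrow T_l}\sup_{x\in\R^2}\int_{B_R(x)}\big(|\nabla\Fp|^2+|\vv|^2\big)(\cdot,t)>\ve_0\quad\text{for all }R>0,
\end{align}
and such that $(x,T_l)$ is singular if and only if
\begin{align}\label{conc-point}
\limsup_{t\nearrow T_l}\int_{B_R(x)}\big(|\nabla\Fp|^2+|\vv|^2\big)(\cdot,t)>\ve_0\quad\text{for all }R>0.
\end{align}
\end{theorem}

By monotonicity in $R$, one may restrict these conditions to $R\le R_0$ for any $R_0>0$.

Section \ref{sec-energy} contains the energy law and the estimate behind \eqref{enstrophy}. Theorem \ref{thm-local} is proved in Section \ref{sec-local} and Theorem \ref{thm-global} in Section \ref{sec-global}. A short appendix is needed only for the pointwise criterion \eqref{conc-point}.

\section{Energy dissipative laws}\label{sec-energy}

Throughout, $z=(\Fp,\vv)$, $u=(\nabla\Fp,\vv)$ and $E(z)=\CF_{Bi}+\frac12\|\vv\|^2$. We call a solution \emph{smooth} on a time interval if $u$ is continuous there with values in every $H^k$. The equations then give the same property for all time derivatives of $z$, so $z$ is $C^\infty$ in space and time.

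\begin{proposition}\label{energy}
Every smooth solution satisfies
\begin{align*}
\ddt E(z)+\eta\|\nabla\vv\|^2+\sum_k\chi_k^{-1}\|\ell_k\|^2=-\int\sM\nabla\vv\cdot\nabla\vv\le0.
\end{align*}
\end{proposition}

\begin{proof}
Since $\partial_t\Fp=\omega_kV_k-v_i\Pi\partial_i\Fp$, we have $\ddt\CF_{Bi}=\int(\omega_k\ell_k-\vv\cdot\mathfrak F)$. Add to this the product of \eqref{fluid} with $\vv$. The terms $\ell_k\bb_k\cdot\nabla\vv$ and $\vv\cdot\mathfrak F$ cancel.
\end{proof}

Next we extend the system to arbitrary matrix fields. For $\Fp\in\R^{3\times3}$ and a $d$-tuple of matrices $X=(X_i)$, put
\begin{align*}
W(\Fp,X)=f_{Bi}(\Fp,\Pi X)+\tfrac12|\Pi^\perp X|^2=\tfrac12\sA^{ij}(\Fp)X_j\cdot X_i,\qquad(\sA^{ij})^*=\sA^{ji}.
\end{align*}
On frame fields $W(\Fp,\nabla\Fp)=f_{Bi}(\Fp,\nabla\Fp)$. The $\ell_k$ only involve variations within $SO(3)$, so they can be computed from $W$. We use $W$ to define them for all matrix fields. Thus
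\begin{align}\label{ell}
\ell_k=-V_k\cdot h+\nabla\Fp*\nabla\Fp,\qquad h=\sA^{ij}\partial_{ij}\Fp.
\end{align}
The \emph{extended system} consists of \eqref{fluid} and
\begin{align}\label{extended}
\dot\Fp=\omega_kV_k+\tfrac12\Fp\,\Delta(\Fp^T\Fp).
\end{align}
For frame fields it coincides with \eqref{frame}--\eqref{fluid}. Define operators on matrices by
\begin{align*}
\sB X=(\bb_k\cdot X)V_k,\qquad\Gamma_0X=\sum_k\chi_k^{-1}(V_k\cdot X)V_k,\qquad\Gamma=\Gamma_0+\Pi^\perp,\qquad\sN=\eta I+\sM.
\end{align*}
By \eqref{ell}, the extended system reads
\begin{equation}\label{normal}
\begin{aligned}
\dot\Fp&=\sB\nabla\vv+\Gamma_0h+\Pi^\perp\Delta\Fp+\nabla\Fp*\nabla\Fp,\\
\dot\vv+\nabla p&=\nabla\cdot(\sN\nabla\vv-\sB^*h)+\nabla\Fp*\nabla^2\Fp+\nabla\Fp*\nabla\Fp*\nabla\Fp.
\end{aligned}
\end{equation}

\begin{lemma}\label{structure}
At every point of $SO(3)$ the operators $\sA,\Gamma,\sN$ are positive definite, and $\Gamma_0\sA^{ij}+\delta_{ij}\Pi^\perp=\Gamma\sA^{ij}$. In particular, $c\|u\|^2\le E(z)\le C\|u\|^2$ for frame fields.
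\end{lemma}

\begin{proof}
Positivity of $\Gamma$ and $\sN$ is clear. The definition of $W$ gives $\Pi^\perp\sA^{ij}=\delta_{ij}\Pi^\perp$, which is the stated identity. It remains to bound $f_{Bi}(\Fp,X)$ below for tangent $X$; we use Nye's formula, as in \cite{NM}. The columns of $X_i$ are $Q_i\times\nn_\alpha$ for some $Q_i\in\R^3$. Let $Q=(Q_1,Q_2,Q_3)$, with $Q_3=0$ if $d=2$. The corresponding value of $\nabla\times\nn_\alpha$ is $e_i\times(Q_i\times\nn_\alpha)=(Q-(\operatorname{tr}Q)I)\nn_\alpha$. Hence
\begin{align*}
f_{Bi}(\Fp,X)\ge c|Q-(\operatorname{tr}Q)I|^2=c\big(|Q|^2+(\operatorname{tr}Q)^2\big)\ge\tfrac c2|X|^2.
\end{align*}
\end{proof}

Call $a=(\sA,\sB,\Gamma,\sN)$ \emph{admissible} if $|a|\le\Lambda$, $\sA$ is symmetric, and $\sA,\Gamma,\sN\ge\Lambda^{-1}$. Admissible coefficients form a convex set. We fix $\Lambda$ so that it contains $(I,0,I,I)$ and all $a(\Fp)$ with $\Fp\in SO(3)$.

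Given an admissible field $a(x,t)$ and a smooth divergence-free drift $\ww$, consider the linear system
\begin{equation}\label{linear}
\begin{aligned}
D\Fp&=\sB\nabla\vv+\Gamma h+G,& h&=\sA^{ij}\partial_{ij}\Fp,\\
D\vv+\nabla p&=\nabla\cdot(\sN\nabla\vv-\sB^*h)+F,\qquad&\nabla\cdot\vv&=0,
\end{aligned}
\end{equation}
where $D=\partial_t+\ww\cdot\nabla$ and $\Fp$ is any matrix field. Let $\phi\equiv1$ or $0\le\phi\in C_c^\infty(\R^d)$, and set
\begin{align*}
\CE_\phi=\int\phi^2\big(|\nabla\times\vv|^2+\sA^{ij}\partial_{jk}\Fp\cdot\partial_{ik}\Fp\big),\qquad\CE=\CE_1.
\end{align*}
The identity $\|\nabla y\|^2=\|\nabla\times y\|^2+\|\nabla\cdot y\|^2$ for $y=\phi\vv$ shows that
\begin{align}\label{equiv}
c\,\CE_\phi\le\|\phi\nabla u\|^2\le C\CE_\phi+C\||\nabla\phi|\vv\|^2.
\end{align}
Only $\phi\equiv1$ is needed for Theorem \ref{thm-local}.

\begin{lemma}\label{key}
Let $z$ solve \eqref{linear}, with $u,\partial_tz\in L^2_tH^k$ and $\ww\in L^\infty_tH^k$ for all $k$, and with $\nabla a,Da\in L^\infty_tH^1$. Then
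\begin{align*}
\ddt\CE_\phi+c\|\phi\nabla^2u\|^2\le C\CR,
\end{align*}
where
\begin{align*}
\CR&=\int\rho^2+\int\big(\phi^2|Da|+\phi^2|\nabla\ww|+\phi|\nabla\phi||\ww|\big)|\nabla u|^2,\\
\rho&=\phi\big(|\nabla a||\nabla u|+|\nabla\ww||\nabla\Fp|+|F|+|\nabla G|\big)+|\nabla\phi||\nabla u|.
\end{align*}
\end{lemma}

\begin{proof}
Write $\simeq$ for equality up to an error bounded by $C(\CR+\CR^{1/2}\|\phi\nabla^2u\|)$, and put $h_k=\sA^{ij}\partial_{ijk}\Fp$. We use $\ddt\int f=\int Df$ and $D\partial_i=\partial_iD-\partial_i\ww\cdot\nabla$. We also use the following consequence of two integrations by parts:
\begin{align}\label{parts}
\Big|\int\phi^2\big(\partial_iX_i\cdot\Delta y-\partial_lX_i\cdot\partial_{il}y\big)\Big|\le C\int\phi|\nabla\phi||X||\nabla^2y|.
\end{align}

The first equation of \eqref{linear} gives $\phi D\partial_k\Fp=\phi(\sB\nabla\partial_k\vv+\Gamma h_k)+O(\rho)$. Moreover, $\partial_i(\phi^2\sA^{ij}\partial_{jk}\Fp)=\phi(\phi h_k+O(\rho))$. Since $\sA$ is symmetric,
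\begin{align*}
\frac12\ddt\int\phi^2\sA^{ij}\partial_{jk}\Fp\cdot\partial_{ik}\Fp
&\simeq\int\phi^2\sA^{ij}\partial_{jk}\Fp\cdot\partial_iD\partial_k\Fp\\
&\simeq-\int\phi^2h_k\cdot(\sB\nabla\partial_k\vv+\Gamma h_k).
\end{align*}

Let $\zeta=\nabla\times\vv$ and $S=\sN\nabla\vv-\sB^*h$. The field $\nabla\times(\phi^2\zeta)=\phi(-\phi\Delta\vv+O(\rho))$ lies in $L^2_\sigma$, so testing with it removes the pressure. By \eqref{parts},
\begin{align*}
\frac12\ddt\int\phi^2|\zeta|^2&\simeq\int D\vv\cdot\nabla\times(\phi^2\zeta)\simeq-\int\phi^2(\nabla\cdot S)\cdot\Delta\vv\\
&\simeq-\int\phi^2\partial_kS\cdot\nabla\partial_k\vv\simeq-\int\phi^2(\sN\nabla\partial_k\vv-\sB^*h_k)\cdot\nabla\partial_k\vv.
\end{align*}
In the sum the terms containing $\sB$ cancel, and
\begin{align}\label{sum}
\frac12\ddt\CE_\phi+\int\phi^2\big(\Gamma h_k\cdot h_k+\sN\nabla\partial_k\vv\cdot\nabla\partial_k\vv\big)\simeq0.
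\end{align}

Finally, \eqref{parts} with $X_i=\sA^{ij}\partial_{jk}\Fp$ and $y=\partial_k\Fp$ gives
\begin{align*}
\int\phi^2h_k\cdot\Delta\partial_k\Fp\simeq\int\phi^2\sA^{ij}\partial_{jkl}\Fp\cdot\partial_{ikl}\Fp\ge\Lambda^{-1}\|\phi\nabla^3\Fp\|^2.
\end{align*}
Hence the integral in \eqref{sum} is at least $c\|\phi\nabla^2u\|^2$, up to an error of the same kind. Young's inequality absorbs the errors.
\end{proof}

\begin{proposition}\label{prop-enstrophy}
Every smooth solution of \eqref{frame}--\eqref{fluid} satisfies, with $\sA=\sA(\Fp)$ in $\CE_\phi$,
\begin{align}\label{enstrophy-loc}
\ddt\CE_\phi+c\|\phi\nabla^2u\|^2\le C\int\phi^2|\nabla u|^3+C\int\big(|\nabla\phi|^2+\phi|\nabla\phi||u|\big)|\nabla u|^2.
\end{align}
In particular, \eqref{enstrophy} holds.
\end{proposition}

\begin{proof}
By \eqref{normal} and Lemma \ref{structure}, $z$ solves \eqref{linear} with $a=a(\Fp)$, $\ww=\vv$, $G=\nabla\Fp*\nabla\Fp$ and $F=\nabla\Fp*\nabla^2\Fp+\nabla\Fp*\nabla\Fp*\nabla\Fp$. Since $|\Fp|^2=3$, we have $|\nabla\Fp|^2=-\Fp\cdot\Delta\Fp\le C|\nabla u|$. Therefore
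\begin{align*}
|\nabla a|^2+|Da|+|\nabla\ww|\le C|\nabla u|,\qquad
|\nabla\ww||\nabla\Fp|+|F|+|\nabla G|\le C|\nabla u|^{3/2},
\end{align*}
and Lemma \ref{key} gives the claim.
\end{proof}

\section{Local well-posedness and blow-up criterion}\label{sec-local}

Let $\CX^m$ be the Banach space of pairs $z=(\Fp,\vv)$, with $\Fp$ a matrix field and $\vv\in L^2_\sigma$, normed by $\|\Fp\|_{L^\infty}+\|u\|_{H^m}$. Put
\begin{align*}
\CY_T&=L^2(0,T;H^1\times L^2_\sigma),\\
\CZ_T&=\big\{z\in C([0,T];\CX^1):\ u\in L^2(0,T;H^2),\ \partial_tz\in\CY_T\big\},
\end{align*}
and give $\CZ_T$ the sum of the three norms. A \emph{strong solution} is a solution of \eqref{frame}--\eqref{fluid} in $\CZ_T$. For $z\in\CX^1$ we have $\nabla\Fp\in L^6$, so $\Fp$ is uniformly continuous. Hence spatial translations are strongly continuous on $\CX^1$ and $\CZ_T$, and spatial mollifications converge in these spaces.

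For $d\le3$ we have $H^1\subset L^6$, $L^2_tH^2\cap H^1_tL^2\subset C_tH^1$, and
\begin{align}\label{sobolev}
\|yy'\|\le C\|y\|_{H^1}\|y'\|^{1/2}\|y'\|_{H^1}^{1/2},\qquad\|y\|_{L^\infty}\le C\|y\|_{H^1}^{1/2}\|y\|_{H^2}^{1/2}.
\end{align}
Since $\|\Fp(t)-\Fp(0)\|_{H^1}\le T^{1/2}\|z\|_{\CZ_T}$, the second inequality gives
\begin{align}\label{short}
\|\Fp(t)-\Fp(0)\|_{L^\infty}\le CT^{1/4}\|z\|_{\CZ_T},\qquad0\le t\le T\le1.
\end{align}
By \eqref{normal} and \eqref{sobolev}, any solution with $u\in L^\infty_tH^1\cap L^2_tH^2$ has $\partial_tz\in\CY_T$, and is therefore strong.

For a time-independent matrix field $\Fq$, define
\begin{align*}
L_\Fq z=\Big(\partial_t\Fp-\sB\nabla\vv-\Gamma_0h-\Pi^\perp\Delta\Fp,\ \ \partial_t\vv-\mathbb P\nabla\cdot(\sN\nabla\vv-\sB^*h)\Big),
\end{align*}
where all coefficients, including those in $h$, are evaluated at $\Fq$.

\begin{lemma}\label{lem-linear}
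Let $\Fq:\R^d\to SO(3)$ satisfy $\|\nabla\Fq\|_{H^1}\le M$, and let $T\le1$. Then $z\mapsto(L_\Fq z,z(0))$ is an isomorphism from $\CZ_T$ onto $\CY_T\times\CX^1$. The norm of its inverse is at most a constant $K(M)$ independent of $T$.
\end{lemma}

\begin{proof}
For $\lambda\in[0,1]$, write \eqref{linear} with $\ww=0$ and $a=\lambda a(\Fq)+(1-\lambda)(I,0,I,I)$ as $L^\lambda z=(G,F)$, the pressure being removed by $\mathbb P$. The operators $L^\lambda:\CZ_T\to\CY_T$ are bounded by \eqref{sobolev}, and they depend polynomially on $\lambda$. Lemma \ref{structure} gives $L^1=L_\Fq$, while $L^0=\partial_t-\Delta$. We claim that
\begin{align}\label{apriori}
\|z\|_{\CZ_T}\le K(M)\big(\|L^\lambda z\|_{\CY_T}+\|z(0)\|_{\CX^1}\big).
\end{align}
By mollification we may assume that Lemma \ref{key} applies. With \eqref{sobolev} it gives
\begin{align*}
\ddt\CE+c\|\nabla^2u\|^2\le CM^2\|\nabla u\|\|\nabla u\|_{H^1}+C\|F\|^2+C\|\nabla G\|^2.
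\end{align*}
Young's and Gronwall's inequalities bound $\nabla u$ in $L^\infty_tL^2\cap L^2_tH^1$. The equations then bound $\partial_tz$ in $\CY_T$. Integration in time bounds $u$ in $L^\infty_tL^2$ and $\Fp-\Fp(0)$ in $L^\infty_tH^2\subset L^\infty_{t,x}$. This proves \eqref{apriori}.

The map $z\mapsto(L^\lambda z,z(0))$ is invertible for $\lambda=0$, by the theory of the heat equation. By \eqref{apriori} and a Neumann series, invertibility passes from $\lambda=0$ to $\lambda=1$ in steps of fixed length.
\end{proof}

After applying $\mathbb P$, write the extended system \eqref{normal} as
\begin{align*}
\CS(z):=L_{\Fp(0)}z-\CN(z)=0.
\end{align*}

\begin{lemma}\label{lem-nonlinear}
The maps $\CS,\CN:\CZ_T\to\CY_T$ are continuous polynomials, hence $C^\infty$. If $T\le1$ and $\|z\|_{\CZ_T}\le M$, then
\begin{align*}
\|\CN(z)\|_{\CY_T}+\|\CN'(z)\|_{\CZ_T\to\CY_T}\le C(M)T^{1/4}.
\end{align*}
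\end{lemma}

\begin{proof}
Multiplication by an entry of $\Fp(t)$ or $\Fp(0)$ has norm at most $C\|z\|_{\CZ_T}$ on $L^2$ and on $H^1$. Thus $z\mapsto L_{\Fp(0)}z$ is a continuous polynomial. Next,
\begin{align*}
\CN(z)=\big(P_1+u*u,\ \mathbb P(\nabla\cdot P_2+u*\nabla u+u*u*u)\big),
\end{align*}
where $P_i=(\kappa_i(\Fp)-\kappa_i(\Fp(0)))\nabla u$ with $\kappa_i$ polynomial. Each $P_i$ is a sum of terms containing an entry of $\Fp-\Fp(0)$ as a factor. Up to the multipliers just mentioned, $\CN$ is therefore built from four multilinear maps. For $z,z',z''$ in the unit ball of $\CZ_T$, they satisfy
\begin{align*}
\|(\Fp-\Fp(0))\nabla u'\|_{L^2_tH^1}+\|uu'\|_{L^2_tH^1}+\|u\nabla u'\|_{L^2_tL^2}+\|uu'u''\|_{L^2_tL^2}\le CT^{1/4}.
\end{align*}
Indeed, at each time $\|uu'\|+\|uu'u''\|\le C$ and $\|u\nabla u'\|+\|u(0)\nabla u'\|\le C\|u'\|_{H^2}^{1/2}$ by \eqref{sobolev}. The last function has norm at most $CT^{1/4}$ in $L^2(0,T)$. The only remaining term is $(\Fp-\Fp(0))\nabla^2u'$, and \eqref{short} covers it. These multilinear bounds control both $\CN$ and its derivative.
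\end{proof}

\subsection{Local well-posedness}\label{sub-local}

{\bf Step 1}. {\it Existence of a strong solution}.
Let $\|z^{(0)}\|_{\CX^1}\le M$, with $\Fp^{(0)}$ a frame field. Send $z\in\CZ_T$ to the solution $\tilde z$ of
\begin{align}\label{iteration}
L_{\Fp^{(0)}}\tilde z=\CN(z),\qquad\tilde z(0)=z^{(0)}.
\end{align}
By Lemmas \ref{lem-linear} and \ref{lem-nonlinear}, this is a contraction of the closed ball of radius $K(M)(M+1)$ when $T=T(M)$ is small. Its fixed point solves the extended system.

To recover the constraint, let $Z=\Fp^T\Fp-I$ and $\Omega=\omega_kJ_k$. Then $Z(0)=0$ and $Z\in C_tH^2\cap H^1_tL^2$. Equation \eqref{extended} says that $\dot\Fp=\Fp(\Omega+\frac12\Delta Z)$, so
\begin{align*}
\dot Z=Z\Omega-\Omega Z+\Delta Z+\tfrac12\big(Z\Delta Z+(\Delta Z)Z\big).
\end{align*}
The commutator is orthogonal to $Z$. Hence
\begin{align*}
\frac12\ddt\|Z\|^2=-\int\nabla Z\cdot\nabla(Z+Z^2)\le-(1-2\|Z\|_{L^\infty})\|\nabla Z\|^2.
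\end{align*}
By \eqref{short}, $\|Z\|_{L^\infty}\le\frac12$ after decreasing $T(M)$. Thus $Z=0$, and $\det\Fp=1$ by continuity. We have found a strong solution on an interval whose length depends only on $M$.

{\bf Step 2}. {\it Uniqueness}.
Two strong solutions with the same data are fixed points of \eqref{iteration} in a common ball. On a short interval, whose length depends only on the radius, this map has Lipschitz constant at most $\frac12$ on the ball. The solutions agree there, and by repetition they agree throughout. Every solution in the classes of Theorem \ref{thm-local} is strong, so both uniqueness assertions follow.

{\bf Step 3}. {\it Regularity}.
Let $z$ be a strong solution on $[0,T]$ with $z(0)\in\CX^m$. We claim that
\begin{align}\label{persist}
u\in C([0,T];H^m)\cap L^2(0,T;H^{m+1}).
\end{align}
By treating short subintervals in succession, we may assume that $T$ is small in terms of $\|z\|_{\CZ_T}$. Consider the $C^\infty$ map
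\begin{align*}
\Psi:\CZ_T\to\CY_T\times\CX^1,\qquad\Psi(y)=(\CS(y),y(0)).
\end{align*}
On the subspace $\{y(0)=0\}$ we have $\CS'(z)=L_{\Fp(0)}-\CN'(z)$. By Lemmas \ref{lem-linear} and \ref{lem-nonlinear}, this is an isomorphism of that subspace onto $\CY_T$. The trace $y\mapsto y(0)$ maps onto $\CX^1$, so $\Psi'(z)$ is an isomorphism. By the inverse function theorem, $\Psi$ is a $C^\infty$ diffeomorphism near $z$.

Let $\tau_\xi$ be translation by $\xi\in\R^d$. Each $\tau_\xi z$ is a solution, and it is close to $z$ in $\CZ_T$ for small $\xi$. Hence
\begin{align*}
\tau_\xi z=\Psi^{-1}\big(0,\tau_\xi z(0)\big)\qquad\text{for small }\xi.
\end{align*}
For $|\alpha|\le m-1$ we have $\partial^\alpha z(0)\in\CX^1$, so $\xi\mapsto\tau_\xi z(0)$ is $C^{m-1}$ with values in $\CX^1$. Therefore $\xi\mapsto\tau_\xi z$ is $C^{m-1}$ with values in $\CZ_T$. Differentiating at $\xi=0$ gives $\partial^\alpha z\in\CZ_T$ for $|\alpha|\le m-1$, which proves \eqref{persist}.

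In particular, the maximal existence time does not depend on $m$. Moreover, \eqref{persist} gives $z(t)\in\CX^{m+1}$ for almost every $t$. Restarting at such times and iterating, we see that \emph{every strong solution is smooth for $t>0$}. Thus Propositions \ref{energy} and \ref{prop-enstrophy} apply to it.

\subsection{Blow-up criterion}

The energy law bounds $\|u(t)\|$. Since the existence time in Step 1 depends only on a bound for $\|u\|_{H^1}$,
\begin{align}\label{continuation}
T^*<\infty\quad\Longrightarrow\quad\|\nabla u(t)\|\to\infty\ \text{ as }t\nearrow T^*.
\end{align}
The Calder\'on--Zygmund inequality $\|\nabla\vv\|_{L^3}\le C\|\nabla\times\vv\|_{L^3}$ and an integration by parts give, respectively,
\begin{align*}
\int|\nabla\vv|^3\le C\|\nabla\times\vv\|_{L^\infty}\|\nabla\vv\|^2,\qquad
\int|\nabla^2\Fp|^3\le C\|\nabla\Fp\|_{L^\infty}\|\nabla^2\Fp\|\|\nabla^3\Fp\|.
\end{align*}
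Inserting these in \eqref{enstrophy} and using Young's inequality, we get
\begin{align*}
\ddt\CE\le C\big(\|\nabla\times\vv\|_{L^\infty}+\|\nabla\Fp\|_{L^\infty}^2\big)\CE.
\end{align*}
If the integral in \eqref{BKM} were finite, $\CE$ would stay bounded, contrary to \eqref{continuation}. This completes the proof of Theorem \ref{thm-local}.\qed

\section{Global existence of weak solutions}\label{sec-global}

From now on $d=2$. Put
\begin{align*}
[u]_R=\sup_{x\in\R^2}\|u\|_{L^2(B_R(x))}.
\end{align*}
This is a norm with $[u]_R\le\|u\|$, and $[u]_R\to0$ as $R\to0$ for each $u\in L^2$.

\subsection{A priori regularity estimates}

Fix $\psi\in C_c^\infty(B_1)$ with $0\le\psi\le1$ and $\psi=1$ on $B_{1/2}$.

\begin{proposition}\label{prop-small}
There is $\ve>0$, depending only on the material coefficients, with the following property. Let $z$ be a smooth solution and $\phi=\psi^2((\cdot-x)/R)$. At every time at which $\mu:=\|u\|_{L^2(B_R(x))}\le2\ve$,
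\begin{align}\label{small}
\ddt\CE_\phi+c\|\phi\nabla^2u\|^2\le CR^{-4}\mu^2.
\end{align}
\end{proposition}

\begin{proof}
Let $Y=\|\phi\nabla^2u\|+R^{-2}\mu$. Integration by parts and $|\nabla\phi|^2\le CR^{-2}\phi$ give
\begin{gather*}
\int\phi|\nabla u|^2=-\int\phi\,u\cdot\Delta u+\frac12\int|u|^2\Delta\phi\le C\mu Y,\\
\||\nabla\phi|\nabla u\|^2\le CR^{-2}\mu Y\le CY^2.
\end{gather*}
The Sobolev inequality $\|y\|\le C\|\nabla y\|_{L^1}$, applied to $y=\phi\,u\otimes\nabla u$, then yields
\begin{align*}
\|\phi|u||\nabla u|\|\le C\Big(\mu\||\nabla\phi|\nabla u\|+\int\phi|\nabla u|^2+\mu\|\phi\nabla^2u\|\Big)\le C\mu Y.
\end{align*}
Since $\int\phi^2|\nabla u|^3=-\int u\cdot\partial_i(\phi^2|\nabla u|\partial_iu)$, it follows that
\begin{align*}
\int\big(\phi^2|\nabla u|^3+\phi|\nabla\phi||u||\nabla u|^2\big)\le C\|\phi|u||\nabla u|\|\big(\|\phi\nabla^2u\|+\||\nabla\phi|\nabla u\|\big)\le C\mu Y^2.
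\end{align*}
The right side of \eqref{enstrophy-loc} is thus at most $C\mu Y^2+CR^{-2}\mu Y$. For small $\ve$, Young's inequality gives \eqref{small}.
\end{proof}

\begin{proposition}\label{prop-H1}
Let $z$ be a strong solution on $[t_0,t_1]$ with $E(z)\le E_0$ and $[u]_R\le2\ve$ throughout. Then for each $\tau\in(t_0,t_1)$, the norm of $u$ in $L^\infty(\tau,t_1;H^1)\cap L^2(\tau,t_1;H^2)$ is bounded in terms of $E_0$, $R$, $\tau-t_0$ and an upper bound for $t_1-t_0$.
\end{proposition}

\begin{proof}
Integrate \eqref{small} over all centres $x\in\R^2$ and divide by $\|\phi\|^2=cR^2$. This gives
\begin{align}\label{averaged}
\ddt\CE+c\|\nabla^2u\|^2\le CR^{-4}E_0.
\end{align}
Since $\CE^2\le C\|u\|^2\|\nabla^2u\|^2$, we get $\CE'\le-c\CE^2/E_0+CR^{-4}E_0$. For large $C_1$, the function $C_1E_0\big((t-t_0)^{-1}+R^{-2}\big)$ is a supersolution of this inequality, and so it bounds $\CE(t)$. Now integrate \eqref{averaged} over $[\tau,t_1]$.
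\end{proof}

By a \emph{state} we mean a pair $z=(\Fp,\vv)$ with $\Fp:\R^2\to SO(3)$, $\nabla\Fp\in L^2$ and $\vv\in L^2_\sigma$. The next lemma takes the place of the local energy inequality.

\begin{lemma}\label{lem-weak}
{\rm(i)} A strong solution with energy at most $E_0$ satisfies
\begin{align*}
\|z(t)-z(s)\|_{H^{-3}}\le C(E_0)|t-s|^{1/2}\qquad\text{for }|t-s|\le1.
\end{align*}
{\rm(ii)} If states $z_n$ of bounded energy converge to $z$ in distributions, then $z$ is a state and
\begin{align*}
E(z)+c\limsup_n\|u_n-u\|^2\le\limsup_nE(z_n).
\end{align*}
\end{lemma}

\begin{proof}
(i) Write the equations as
\begin{align*}
\partial_t\Fp=\omega_kV_k-\vv\cdot\nabla\Fp,\qquad\partial_t\vv=\mathbb P\big(\nabla\cdot(\eta\nabla\vv+\sigma-\vv\otimes\vv)+\mathfrak F\big).
\end{align*}
Since $L^1\subset H^{-2}$, we have $\|\partial_tz\|_{H^{-3}}\le C(E_0)(1+\|\nabla\vv\|+\|\ell\|)$. Proposition \ref{energy} and the Cauchy--Schwarz inequality give the claim.

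(ii) We have $u_n\rightharpoonup u$ in $L^2$, and $\Fp_n\to\Fp$ in $L^2_{\rm loc}$ by Rellich's theorem. So $z$ is a state, and $\sA(\Fp_n)\nabla\Fp\to\sA(\Fp)\nabla\Fp$ in $L^2$ by dominated convergence. Expanding the quadratic form $E(z_n)$ about $u$, we find
\begin{align*}
E(z_n)=E(z)+\int W(\Fp_n,\nabla\Fp_n-\nabla\Fp)+\tfrac12\|\vv_n-\vv\|^2+o(1).
\end{align*}
Now use the positivity of $\sA$.
\end{proof}

\subsection{Global existence and proof of Theorem \ref{thm-global}}

{\bf Step 1}. {\it Approximation of the data}.
Let $z^{(0)}$ be any state, and $E_0=E(z^{(0)})$. We approximate it as in \cite{SU}. Let $\Fq_n$ and $\vv_n^{(0)}$ be the mollifications of $\Fp^{(0)}$ and $\vv^{(0)}$ at scale $1/n$. Poincar\'e's inequality gives $\operatorname{dist}(\Fq_n,SO(3))\le C[\nabla\Fp^{(0)}]_{1/n}\to0$ uniformly. For large $n$ we may therefore set $\Fp_n^{(0)}=\pi(\Fq_n)$, where $\pi$ is the nearest point projection onto $SO(3)$. By the chain rule and dominated convergence,
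\begin{align*}
z_n^{(0)}\in\CX^1,\qquad\Fp_n^{(0)}\to\Fp^{(0)}\text{ a.e.},\qquad u_n^{(0)}\to u^{(0)}\text{ in }L^2,\qquad E(z_n^{(0)})\to E_0.
\end{align*}
Let $z_n$ be the maximal strong solution with data $z_n^{(0)}$.

{\bf Step 2}. {\it A uniform existence time}.
Choose $R$ with $[u^{(0)}]_R\le\ve$, and take $n$ so large that $[u_n^{(0)}]_R<2\ve$. Let $t_n$ be the first time at which $[u_n(t)]_R=2\ve$. If there is no such time, then $z_n$ is global by Proposition \ref{prop-H1} and \eqref{continuation}, and we put $t_n=\infty$.

Suppose that $t_n\to0$ along a subsequence. By Lemma \ref{lem-weak}(i), $z_n(t_n)\to z^{(0)}$ in distributions. By the energy law, $\limsup E(z_n(t_n))\le E_0$. Lemma \ref{lem-weak}(ii) then gives $u_n(t_n)\to u^{(0)}$ in $L^2$. This forces $[u^{(0)}]_R=2\ve$, a contradiction. Hence $t_n\ge T$ for some $T\in(0,1]$ independent of $n$.

{\bf Step 3}. {\it Passage to the limit}.
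For each $\tau\in(0,T)$, Proposition \ref{prop-H1} bounds $u_n$ in $L^\infty(\tau,T;H^1)\cap L^2(\tau,T;H^2)$. The equations then bound $\partial_tz_n$ in $L^2(\tau,T;H^1\times L^2)$. By the Aubin--Lions lemma and a diagonal argument, a subsequence converges on every $[\tau,T]$ as follows: $\Fp_n\to\Fp$ locally uniformly, and $u_n\to u$ in $C_tL^4_{\rm loc}$ and weakly in $L^2_tH^2$. This suffices to pass to the limit in each term of \eqref{normal}.

The limit $z$ is a strong solution on every $[\tau,T]$, hence smooth on $(0,T]$. By Lemma \ref{lem-weak}, it satisfies $E(z(t))\le E_0$ and $\|z(t)-z^{(0)}\|_{H^{-3}}\le C(E_0)t^{1/2}$. Part (ii) of the lemma now shows that $u(t)\to u^{(0)}$ in $L^2$ as $t\to0$.

{\bf Step 4}. {\it Singular times}.
Continue $z$ as a smooth solution to its maximal time $T_1$, and suppose that $T_1<\infty$. By Proposition \ref{prop-H1} and \eqref{continuation},
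\begin{align}\label{concentration}
\limsup_{t\nearrow T_1}\,[u(t)]_R\ge2\ve\qquad\text{for all }R>0.
\end{align}
This gives \eqref{conc-sup} with $\ve_0=\ve^2$. By Lemma \ref{lem-weak}, $z(t)$ converges in distributions to a state $z(T_1)$ as $t\nearrow T_1$. Since $[u(T_1)]_R\to0$ as $R\to0$, \eqref{concentration} implies $\limsup_{t\nearrow T_1}\|u(t)-u(T_1)\|\ge2\ve$. Hence, by Lemma \ref{lem-weak}(ii),
\begin{align*}
E(z(T_1))\le E_0-4c\ve^2.
\end{align*}
Restart from $z(T_1)$ by Steps 1--3, and repeat. Each singular time costs a fixed amount of energy. After finitely many of them, the solution therefore exists for all later times.

The resulting $z$ has energy at most $E_0$, and $\nabla\vv,\ell_k\in L^2(\R^2\times(0,\infty))$ by Proposition \ref{energy}. The map $t\mapsto z(t)-z^{(0)}$ is continuous in $H^{-3}$. As $\|y\|_{H^1}\le C(\|y\|_{H^{-3}}+\|\nabla y\|)$, it is locally bounded, and thus weakly continuous, in $H^1\times L^2$. In particular $\Fp(t)\in H^1_{\Fp^*}$. In the weak formulations on consecutive intervals, the boundary terms at each $T_l$ cancel by this continuity. So $z$ is a global weak solution.

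{\bf Step 5}. {\it Singular points}.
At a regular point $u$ is locally bounded, so \eqref{conc-point} fails for small $R$. Conversely, suppose that the inequality in \eqref{conc-point} fails for some $R$. Then \eqref{small} holds on an interval $I=[t_0,T_l)$ on which $z$ is smooth. Integrating it and using \eqref{equiv}, we obtain
\begin{align*}
u\in L^\infty(I;H^1(B))\cap L^2(I;H^2(B)),\qquad B=B_{R/2}(x).
\end{align*}
Repeated use of Lemma \ref{lem-interior} below bounds $u$ and each of its spatial derivatives on $B_{R/4}(x)\times I$. Thus $(x,T_l)$ is regular, and Theorem \ref{thm-global} is proved.\qed

\begin{remark}
Put $T_0=0$ and $T_{L+1}=\infty$. As in \cite{LWX}, the solution has $\nabla^2\Fp,\partial_t\Fp\in L^2(\R^2\times J)$ for each compact interval $J\subset[T_l,T_{l+1})$. Indeed, \eqref{parts} with $\phi=1$, $X_i=\sA^{ij}\partial_j\Fp$ and $y=\Fp$ gives $\|\nabla^2\Fp\|\le C(\|h\|+\|u\|_{L^4}^2)$. From \eqref{ell} and $\Pi^\perp h=\Pi^\perp\Delta\Fp=-\Fp\,\partial_i\Fp^T\partial_i\Fp$ we get $\|h\|\le C(\|\ell\|+\|u\|_{L^4}^2)$. Ladyzhenskaya's inequality on discs gives
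\begin{align*}
\|u\|_{L^4}^4\le C[u]_R^2\big(\|\nabla u\|^2+R^{-2}\|u\|^2\big).
\end{align*}
Since $u\in C(J;L^2)$, we can make $[u]_R$ uniformly small on $J$. Then $\|\nabla u\|^2+\|u\|_{L^4}^4\le C(\|\nabla\vv\|^2+\|\ell\|^2+R^{-2}E_0)$, which is integrable on $J$. The bound for $\partial_t\Fp$ follows from \eqref{frame}.
\end{remark}

\appendix
\section{Interior regularity in dimension two}

\begin{lemma}\label{lem-interior}
Let $z$ be a smooth solution on a bounded interval $I=[t_0,T)$, let $B\subset\R^2$ be a disc, and let $m\ge1$. If $u\in L^\infty(I;H^m(B))\cap L^2(I;H^{m+1}(B))$, then the same holds with $m+1$ in place of $m$ on every smaller concentric disc.
\end{lemma}

\begin{proof}
Take $0\le\phi\in C_c^\infty(B)$ equal to $1$ on the smaller disc. Constants may now depend on $m$, $\phi$ and the assumed bounds. For $|\alpha|=m$, the pair $\partial^\alpha z$ solves \eqref{linear} with $a=a(\Fp)$ and $\ww=\vv$. By Leibniz' rule, $|F|+|\nabla G|+|\nabla\vv||\nabla\partial^\alpha\Fp|$ is bounded by a finite sum of products
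\begin{align*}
C|\nabla^{k_1}u|\cdots|\nabla^{k_n}u|,\qquad n\ge2,\qquad\sum_j(k_j+1)=m+3.
\end{align*}
The only such product with some $k_j>m$ is $|u||\nabla^{m+1}u|$. Every other product either has at most one factor of order $m$, or equals $|\nabla u|^2$ with $m=1$. Now $\nabla^mu\in L^4(B\times I)$ by Ladyzhenskaya's inequality, and $\nabla^ku\in L^\infty(I;L^q(B))$ for $k<m$ and $q<\infty$. So all these other products lie in $L^2(B\times I)$.

Apply Lemma \ref{key} and sum over $\alpha$. For some $g\in L^1(I)$ we obtain
\begin{align*}
\ddt\sum_\alpha\CE_\phi(\partial^\alpha z)+c\|\phi\nabla^{m+2}u\|^2\le C\int\phi^2\big(|u|^2+|\nabla u|\big)|\nabla^{m+1}u|^2+g(t).
\end{align*}
Since $|u|^2+|\nabla u|$ is bounded in $L^2(B)$, the integral on the right is at most
\begin{align*}
C\|\phi\nabla^{m+1}u\|_{L^4}^2\le C\|u\|_{H^{m+1}(B)}\big(\|\phi\nabla^{m+2}u\|+\|u\|_{H^{m+1}(B)}\big).
\end{align*}
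Absorb $\|\phi\nabla^{m+2}u\|$ by Young's inequality, integrate in time, and apply \eqref{equiv} to $\partial^\alpha z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ang} S. B. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{EM} D. G. Ebin and J. Marsden, Groups of diffeomorphisms and the motion of an incompressible fluid, Ann. of Math. 92 (1970), 102--163.

\bibitem{ES} J. Eells and J. H. Sampson, Harmonic mappings of Riemannian manifolds, Amer. J. Math. 86 (1964), 109--160.

\bibitem{FLZ} M. Feng, S. Li and Q. Zeng, Global strong solutions to the frame hydrodynamics for biaxial nematic phases, arXiv:2508.06376.

\bibitem{FHM} Z. Feng, M.-C. Hong and Y. Mei, Convergence of the Ginzburg--Landau approximation for the Ericksen--Leslie system, arXiv:1804.08203.

\bibitem{Ham} R. S. Hamilton, Harmonic Maps of Manifolds with Boundary, Lecture Notes in Math. 471, Springer, 1975.

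\bibitem{HLW} M. Hieber, J. Li and M. Wilke, Nematic liquid crystals: Ericksen--Leslie theory with general stress tensors, arXiv:2505.11898.

\bibitem{HP} M. Hieber and J. Pr\"uss, Dynamics of the Ericksen--Leslie equations with general Leslie stress I: the incompressible isotropic case, arXiv:1607.06599.

\bibitem{Hong} M.-C. Hong, Global existence of solutions of the simplified Ericksen--Leslie system in dimension two, Calc. Var. Partial Differential Equations 40 (2011), 15--36.

\bibitem{HLX} M.-C. Hong, J. Li and Z. Xin, Blow-up criteria of strong solutions to the Ericksen--Leslie system in $\R^3$, arXiv:1303.4488.

\bibitem{HX} M.-C. Hong and Z. Xin, Global existence of solutions of the liquid crystal flow for the Oseen--Frank model, arXiv:1010.4083.

\bibitem{HuLW} J. Huang, F. Lin and C. Wang, Regularity and existence of global solutions to the Ericksen--Leslie system in $\R^2$, arXiv:1305.5988.

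\bibitem{Leray} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math. 63 (1934), 193--248.

\bibitem{LWX} S. Li, C. Wang and J. Xu, Well-posedness of frame hydrodynamics for biaxial nematic liquid crystals, arXiv:2202.08998.

\bibitem{LWX2} S. Li, C. Wang and J. Xu, Uniqueness of global weak solutions to the frame hydrodynamics for biaxial nematic phases in $\R^2$, arXiv:2206.00247.

\bibitem{LX} S. Li and J. Xu, Frame hydrodynamics of biaxial nematics from molecular-theory-based tensor models, arXiv:2110.12137.

\bibitem{LLW} F. Lin, J. Lin and C. Wang, Liquid crystal flows in two dimensions, Arch. Ration. Mech. Anal. 197 (2010), 297--336.

\bibitem{LLiW} J. Lin, Y. Li and C. Wang, On static and hydrodynamic biaxial nematic liquid crystals, arXiv:2006.04207.

\bibitem{NM} P. Neff and I. M\"unch, Curl bounds Grad on $SO(3)$, ESAIM Control Optim. Calc. Var. 14 (2008), 148--159.

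\bibitem{SU} R. Schoen and K. Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps, J. Differential Geom. 18 (1983), 253--268.

\bibitem{Struwe} M. Struwe, On the evolution of harmonic mappings of Riemannian surfaces, Comment. Math. Helv. 60 (1985), 558--581.

\bibitem{WW} M. Wang and W. Wang, Global existence of weak solution for the 2-D Ericksen--Leslie system, arXiv:1305.0622.

\bibitem{WZZ} W. Wang, P. Zhang and Z. Zhang, Well-posedness of the Ericksen--Leslie system, arXiv:1208.6107.

\end{thebibliography}

\end{document}
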